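\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}
\usepackage[top=2cm, bottom=2cm, left=2cm, right=2cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propn}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\dgr}{d_{\mathrm{gr}}}
\newcommand{\dgh}{d_{\mathrm{GH}}}

\begin{document}
\title{\bf A short proof of the invariance principle\\ for branching diffusions in bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Powell's theorem that the genealogical tree of a critical branching diffusion in a bounded domain, conditioned on long survival and rescaled, converges to the Brownian continuum random tree in the Gromov--Hausdorff topology. Observed on a coarse grid of times, the genealogy is asymptotically a Galton--Watson tree with geometric offspring law. This follows from the asymptotic for the survival probability, which we also prove, and the same Galton--Watson tree sits exactly inside a Brownian excursion. The proof covers every offspring law of finite variance and needs no regularity of the boundary.
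\end{abstract}

\section{Introduction}

Let $D\subset\R^d$ be a bounded domain, that is, a bounded connected open set, and let
\begin{equation}\label{eq:L}
L=\frac12\sum_{i,j}\partial_{x_j}(a^{ij}\partial_{x_i})
\end{equation}
be uniformly elliptic, with $a^{ij}=a^{ji}\in C^1(\bar D)$. We consider a population in which each particle follows the diffusion generated by $L$ and is killed when it leaves $D$. At rate $\beta$, a particle is replaced by a random number of children. They start where their parent died and evolve independently by the same rules. The numbers of children are independent copies of a random variable $A$ with
\begin{equation}\label{eq:A}
m:=\EE(A)>1,\qquad \EE(A^2)<\infty.
\end{equation}
Write $\PP^x$ for the law of the system started from one particle at $x\in D$, and $N_t$ for the set of particles alive at time $t$. Let $\lambda$ be the first Dirichlet eigenvalue of $-L$ in $D$, and $\vp$ the positive eigenfunction with $\int_D\vp^2=1$. We work throughout at the critical rate
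\[ \beta=\frac{\lambda}{m-1}. \]

The genealogical tree $\T$ is the metric space obtained by drawing, for each particle, a segment as long as its lifetime, and attaching the segments of its children to the top. For $c>0$, we write $c\T$ for this space with all distances multiplied by $c$. Let $\ee$ be a Brownian excursion conditioned to reach height at least $1$, and let $\T_\ee$ be the real tree it encodes, the conditioned Brownian continuum random tree (CRT). We prove the following.

\begin{thm}\label{thm:main}
Let $D$ be any bounded domain, let $L$ and $A$ be as in \eqref{eq:L} and \eqref{eq:A}, and let $\beta=\lambda/(m-1)$. For every $x\in D$, under $\PP^x(\,\cdot\mid N_t\ne\emptyset)$,
\[ t^{-1}\T\ \underset{t\to\infty}{\longrightarrow}\ \T_\ee \]
in distribution for the Gromov--Hausdorff topology.
\end{thm}

\begin{remark}
This is the main theorem of Powell \cite[Theorem 1.1]{Pow19}, where it is assumed in addition that $D$ is $C^1$ and that $\vp\in C^1(\bar D)$. We use neither assumption. Question 1.8 of \cite{Pow19} asks what else can happen at criticality in irregular or unbounded domains. Theorem \ref{thm:main} shows that, in a bounded domain, no irregularity of the boundary changes the limiting tree.
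\end{remark}

The only asymptotic property of the branching that we need is Kolmogorov's estimate for the survival probability
\[ u_t(x):=\PP^x(N_t\neq\emptyset). \]
This estimate is known under regularity assumptions on the domain: see \cite[Chapter 6]{AH83} and \cite[Theorem 1.4]{Pow19}. We include a proof, which works for every bounded domain.

\begin{thm}\label{thm:survival}
In the setting of Theorem \ref{thm:main}, put $\kappa=\frac{\beta}{2}\,\EE[A(A-1)]\int_D\vp^3$. Then
\[ \sup_{x\in D}\Big|\,t\,u_t(x)-\frac{\vp(x)}{\kappa}\Big|\ \underset{t\to\infty}{\longrightarrow}\ 0. \]
\end{thm}

\subsection{Context}

Convergence to the CRT goes back to Aldous \cite{Ald93} for Galton--Watson trees; see also \cite{DLG02}, and \cite{Mie08} for finitely many types. For branching diffusions, Powell \cite{Pow19} builds a martingale along the depth first exploration of the tree and proves a functional central limit theorem for it. She then compares it with the height function using a spine change of measure, and concludes with a tightness argument for metric measure spaces. Horton and Powell \cite{HP26} develop the martingale method for general branching Markov processes with finite variance, taking the Kolmogorov and Yaglom limit theorems as inputs. Foutel-Rodier \cite{FR24} gives a different proof in discrete time, by a method of moments and a many-to-few formula. It requires offspring moments of all orders, and takes Kolmogorov's estimate as a hypothesis for the Gromov--Hausdorff part. The arguments in these three papers also identify the limit of the natural measure on the tree. That measure is not part of Theorem \ref{thm:main}, and we do not treat it.

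Our proof is closer to the work of Weill \cite{Wei07} on regenerative real trees. The discrete tree that we call the skeleton is hers, and Lemma \ref{lem:approx} is a version of her approximation lemma. In her setting the skeleton is exactly a Galton--Watson tree. The embedding of Galton--Watson trees in a Brownian excursion is due to Neveu and Pitman \cite{NP89} and Le Gall \cite{LG89}, and the link between simple random walk and geometric offspring to Harris \cite{Har52}. Duquesne and Winkel \cite{DW19} prove invariance principles for Galton--Watson trees through a related approximation, leaf-length erasure.

Two further ideas are borrowed. To prove Theorem \ref{thm:survival} we study the reciprocal of $\int_D u_t\vp$, as in \cite{Pow19}. In Lemma \ref{lem:geom} we replace the argument of a generating function by a survival probability at another time. This device comes from Slack's proof of the Yaglom-type theorem for Galton--Watson processes \cite{Sla68}, and for those processes the resulting geometric law is classical \cite{FSS77}. What we add is the observation that these ideas determine the limit of the whole skeleton of a spatial process, and that this suffices for Theorem \ref{thm:main}.

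\subsection{Organisation of the Paper and Main Ideas}

Section \ref{sec:prelim} fixes notation and derives the integral equation of the process. In Section \ref{sec:survival} we deduce Theorem \ref{thm:survival} from this equation and the spectral gap.

Section \ref{sec:conditioned} contains the main step. For $h>0$, the skeleton $S_h$ records in generation $k$ those particles at time $kh$ that have descendants at time $(k+1)h$. The number of children of its root is described by a solution of the integral equation with initial value $s u_h$, where $0<s<1$. By Theorem \ref{thm:survival}, $su_h$ is close to $u_{h/s}$, and the solution started from $u_{h/s}$ is again a survival probability. So the number of children is asymptotically geometric, wherever the process starts. By induction, $S_h$ converges to the critical geometric Galton--Watson tree.

In Section \ref{sec:crt} we take $h=t/n$ with $n$ fixed. The tree $t^{-1}\T$ is always within distance $3/n$ of its rescaled skeleton, and $\T_\ee$ is always within distance $2/n$ of a rescaled, conditioned, geometric Galton--Watson tree. Letting $t\to\infty$ and then $n\to\infty$ ends the proof. In particular, we need no martingale limit theorem, spine decomposition or tightness argument.

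\section{Preliminaries}\label{sec:prelim}

All functions on $D$ are Borel. We write $\|f\|=\sup_D|f|$ and $(f,g)=\int_Dfg$. The letters $c$ and $C$ denote positive finite constants that depend only on $D$, $L$ and $A$, and may change from line to line.

\subsection{Spectral Theory and Diffusions}

The transition density of the killed diffusion is the Dirichlet heat kernel $p_t(x,y)$, the kernel of $e^{tL}$ on $L^2(D)$. We use the following textbook facts, valid in every bounded domain; see \cite[Chapters 2 and 3]{Dav89} and \cite[\S 8.12]{GT83}.
\begin{itemize}
\item For $t>0$, the kernel $p_t$ is symmetric and continuous on $D\times D$, and $0\le p_t\le Ct^{-d/2}$.
\item The operator $-L$ has discrete spectrum $0<\lambda=\lambda_1<\lambda_2\le\cdots$, and $\vp$ is continuous and strictly positive in $D$.
\end{itemize}
Let $\gamma=\lambda_2-\lambda_1$. For bounded $f$, set $P_0f=f$ and
\[ P_tf(x)=e^{\lambda t}\int_Dp_t(x,y)f(y)\,dy,\qquad R_tf=P_tf-(f,\vp)\vp. \]
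Then $(P_t)$ is a semigroup of positive operators with $P_t\vp=\vp$ and $(P_tf,\vp)=(f,\vp)$. Since $p_1$ is bounded, $\|P_1g\|\le C\|g\|_{L^2}$ for all $g\in L^2(D)$. In particular $\vp=P_1\vp$ is bounded.

\begin{lemma}\label{lem:gap}
For bounded $f$ and $t\ge0$, we have $\|R_tf\|\le Ce^{-\gamma t}\|f\|$.
\end{lemma}
\begin{proof}
For $t\le1$, use $\|P_tf\|\le e^\lambda\|f\|$. For $t>1$, we have $R_tf=P_1R_{t-1}f$, and the spectral theorem gives $\|R_{t-1}f\|_{L^2}\le e^{-\gamma(t-1)}\|f\|_{L^2}\le Ce^{-\gamma t}\|f\|$.
\end{proof}

\subsection{Branching diffusions}

Particles carry the usual Ulam--Harris labels, and $v\preceq w$ means that $v$ is an ancestor of $w$ or is equal to $w$. A particle $v$ with birth time $b_v$ and lifetime $l_v$ belongs to $N_t$ when $b_v\le t<b_v+l_v$, and its position is then $X_v(t)$. Without the killing, the population would be a continuous time Galton--Watson process with finite mean. Hence only finitely many particles are born by any given time, and $\EE^x|N_t|<\infty$.

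The \emph{branching property} states that, given the history $\mathcal F_t$ up to time $t$, the particles $v\in N_t$ start independent processes with laws $\PP^{X_v(t)}$. For $f:D\to[0,1]$, define
\[ V_tf(x)=\EE^x\Big[1-\prod_{v\in N_t}\big(1-f(X_v(t))\big)\Big], \]
where an empty product equals $1$. Then $V_tf$ is increasing in $f$, and $u_t=V_t1$. The branching property gives $V_{t+s}=V_tV_s$, so that $V_tu_s=u_{t+s}$.

For $z\in[0,1]$, let
\[ \psi(z)=\beta\,\EE\big[(1-z)^A-1+Az\big]. \]
We have $\psi(0)=\psi'(0)=0$. By \eqref{eq:A}, $\psi''$ is continuous on $[0,1]$ and strictly positive on $[0,1)$. Taylor's formula therefore gives
\begin{equation}\label{eq:chi}
\psi(z)=z^2\chi(z),\qquad \text{with $\chi$ continuous on $[0,1]$},\quad c\le\chi\le C,\quad \chi(0)=\tfrac\beta2\EE[A(A-1)].
\end{equation}
The next lemma is standard, and we recall its proof.

\begin{lemma}\label{lem:equation}
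For $f,g:D\to[0,1]$ and $t\ge0$,
\begin{align}
V_tf&=P_tf-\int_0^tP_{t-s}\,\psi(V_sf)\,ds, \label{eq:duhamel}\\
\EE^x\Big[\sum_{v\in N_t}f(X_v(t))\Big]&=P_tf(x), \label{eq:mean}\\
|V_tf-V_tg|&\le P_t|f-g|. \label{eq:lip}
\end{align}
In particular, $V_tf\le P_tf$.
\end{lemma}
\begin{proof}
Put $\mu=\beta+\lambda=m\beta$ and $F_s=\mu V_sf-\psi(V_sf)$, so that $F_s=\beta\,\EE[1-(1-V_sf)^A]$. Conditioning on the first branching time gives
\[ V_tf=e^{-\mu t}P_tf+\int_0^te^{-\mu(t-s)}P_{t-s}F_s\,ds. \]
Substituting this formula and using Fubini's theorem,
\[ \mu\int_0^tP_{t-r}V_rf\,dr=(1-e^{-\mu t})P_tf+\int_0^t(1-e^{-\mu(t-s)})P_{t-s}F_s\,ds. \]
The sum of the last two displays is \eqref{eq:duhamel}. Since $\psi\ge0$, it follows that $V_tf\le P_tf$.

By \eqref{eq:chi} and \eqref{eq:duhamel}, $V_t(\eps f)=\eps P_tf+O(\eps^2)$ for fixed $t$. Dividing by $\eps$ and letting $\eps\to0$ gives \eqref{eq:mean}, by dominated convergence. Finally, \eqref{eq:lip} follows from \eqref{eq:mean} and the inequality
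\begin{equation}\label{eq:prod}
\Big|\prod_iy_i-\prod_iz_i\Big|\le\sum_i|y_i-z_i|,\qquad y_i,z_i\in[0,1].\qedhere
\end{equation}
\end{proof}

\subsection{Trees}\label{sec:trees}

The tree $\T$ is the union of the segments $\{v\}\times[b_v,b_v+l_v]$, the bottom of each segment being identified with the top of the segment of the parent. It carries the path distance $d_\T$. The second coordinate of a point is its height. By Theorem \ref{thm:survival} the process dies out almost surely, so $\T$ is a finite union of segments and is compact.

If $e:[0,\zeta]\to[0,\infty)$ is a continuous excursion, then $\T_e$ is the metric quotient of $[0,\zeta]$ for the pseudometric
\begin{equation}\label{eq:de}
d_e(r,r')=e(r)+e(r')-2\min_{[r,r']}e,\qquad r\le r'.
\end{equation}

A \emph{plane tree} $\theta$ is a finite rooted ordered tree. We write $|\theta|$ for its number of vertices and $\hgt\theta$ for its largest generation, the root being in generation $0$. As a metric space, $\theta$ is its vertex set with the graph distance $\dgr$. Let $y_0,\dots,y_{J-1}$, where $J=2|\theta|-1$, be the vertices met in walking around the contour of $\theta$ from the root back to the root. Let $W_j$ be one plus the generation of $y_j$, and let $W_J=0$. The map $\theta\mapsto W$ is the usual bijection from plane trees to paths with steps $\pm1$ that start at $1$ and stop on first reaching $0$; see \cite[\S 1]{LG05}. It satisfies
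\begin{equation}\label{eq:contour}
\dgr(y_i,y_j)=W_i+W_j-2\min_{i\le k\le j}W_k,\qquad 0\le i\le j<J.
\end{equation}
When $W$ is a simple random walk, the corresponding tree has law
\[ \pi(\theta)=2^{1-2|\theta|}. \]
If the root of $\theta$ has $k\geq 0$ children, with subtrees $\theta_1,\dots,\theta_k$, then
\begin{equation}\label{eq:pi}
\pi(\theta)=2^{-k-1}\prod_{i=1}^k\pi(\theta_i).
\end{equation}
Thus $\pi$ is the law of the Galton--Watson tree with offspring distribution $(2^{-k-1})_{k\ge0}$.

A \emph{correspondence} between two compact metric spaces is a subset of their product that projects onto each of them. Its \emph{distortion} is the supremum of $|d_1(p,p')-d_2(q,q')|$ over its elements $(p,q)$ and $(p',q')$, where $d_1$ and $d_2$ are the two metrics. The Gromov--Hausdorff distance $\dgh$ is half the infimum of the distortions of all correspondences \cite[Theorem 7.3.25]{BBI01}.

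\section{Survival at Criticality: Proof of Theorem \ref{thm:survival}}\label{sec:survival}

Let $a(t)=(u_t,\vp)$. We first show that $u_t$ is of order $1/t$, and then that it differs from $a(t)\vp$ by $O(1/t^2)$.

\medskip\noindent\emph{Lower bound.} Let $0<\eps\le1/\|\vp\|$. Since $V_s(\eps\vp)\le P_s(\eps\vp)=\eps\vp$ and $\vp$ is bounded, we have $\psi(V_s(\eps\vp))\le C\eps^2\vp$. By monotonicity and \eqref{eq:duhamel},
\[ u_t\ge V_t(\eps\vp)\ge\eps(1-C\eps t)\vp. \]
Taking $\eps$ to be a small multiple of $1/(1+t)$ gives
\begin{equation}\label{eq:lower}
u_t\ge\frac{c\,\vp}{1+t},\qquad a(t)\ge\frac c{1+t}.
\end{equation}

\noindent\emph{Upper bound.} Integrating \eqref{eq:duhamel}, with $f=1$, against $\vp$ gives
\begin{equation}\label{eq:a}
a(t)=(1,\vp)-\int_0^t(\psi(u_s),\vp)\,ds.
\end{equation}
So $a$ is Lipschitz and positive, and by the chain rule
\begin{equation}\label{eq:recip}
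\frac1{a(t)}=\frac1{a(0)}+\int_0^t\Big(\chi(u_s)\,\frac{u_s^2}{a(s)^2}\,,\ \vp\Big)\,ds.
\end{equation}
By Cauchy--Schwarz, $a(s)^2\le(u_s^2,\vp)(1,\vp)$. The integrand in \eqref{eq:recip} is therefore at least $c$, and $a(t)\le C/(1+t)$. Lemma \ref{lem:gap} now gives $u_{2t}=V_tu_t\le P_tu_t\le a(t)\vp+Ce^{-\gamma t}$, and hence
\begin{equation}\label{eq:upper}
\|u_t\|\le\frac C{1+t}.
\end{equation}

\noindent\emph{The limit.} Subtract $\vp$ times \eqref{eq:a} from \eqref{eq:duhamel}, again with $f=1$, to obtain
\[ u_t-a(t)\vp=R_t1-\int_0^tR_{t-s}\,\psi(u_s)\,ds. \]
By Lemma \ref{lem:gap}, \eqref{eq:chi} and \eqref{eq:upper},
\[ \|u_t-a(t)\vp\|\le Ce^{-\gamma t}+C\int_0^t\frac{e^{-\gamma(t-s)}}{(1+s)^2}\,ds\le\frac C{(1+t)^2}. \]
Together with \eqref{eq:lower}, this shows that $u_t/a(t)\to\vp$ uniformly. Also $u_t\to0$ uniformly, so the integrand in \eqref{eq:recip} converges to $\chi(0)\int_D\vp^3=\kappa$. Thus $t\,a(t)\to1/\kappa$, and $t\,u_t\to\vp/\kappa$ uniformly. \qed

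\section{The Conditioned System}\label{sec:conditioned}

For $h>0$, write $\PP^x_h=\PP^x(\,\cdot\mid N_h\ne\emptyset)$, which is well defined by \eqref{eq:lower}.

\begin{defn}
On the event $\{N_h\ne\emptyset\}$, the \emph{skeleton} $S_h$ is the following plane tree. Its vertices in generation $k\ge0$ are the pairs $(k,v)$ such that $v\in N_{kh}$ and $v\preceq w$ for some $w\in N_{(k+1)h}$. For $k\ge1$, the parent of $(k,v)$ is $(k-1,v')$, where $v'$ is the element of $N_{(k-1)h}$ with $v'\preceq v$. Siblings are ordered lexicographically by their labels.
\end{defn}

The skeleton is finite, because the process dies out. Directly from the definition, for every integer $n\ge1$,
\begin{equation}\label{eq:events}
\{N_{nh}\ne\emptyset\}=\{N_h\ne\emptyset,\ \hgt S_h\ge n-1\}.
\end{equation}

\begin{propn}\label{prop:skeleton}
For every $x\in D$, the law of $S_h$ under $\PP^x_h$ converges to $\pi$ in total variation as $h\to\infty$.
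\end{propn}

We begin with two lemmas. The first shows that an error of size $o(1/h)$ at time $h$ has no effect on the conditioned process.

\begin{lemma}\label{lem:error}
Let $f_h:D\to[0,1]$, for $h\ge1$, be such that $\sup_hh\|f_h\|<\infty$ and $hf_h\to0$ pointwise as $h\to\infty$. Then $P_hf_h(x)/u_h(x)\to0$ for every $x\in D$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:gap}, $hP_hf_h\le(hf_h,\vp)\vp+Ce^{-\gamma h}h\|f_h\|$. This tends to $0$ by dominated convergence, whereas $hu_h(x)\to\vp(x)/\kappa>0$.
\end{proof}

Call a particle $v\in N_h$ \emph{marked} if $v\preceq w$ for some $w\in N_{2h}$, and let $K_h$ be the number of marked particles. The marked particles correspond to the children of the root of $S_h$. Given $\mathcal F_h$, the particles $v\in N_h$ are marked independently, with probabilities $u_h(X_v(h))$.

\begin{lemma}\label{lem:geom}
For every $x\in D$ and $k\ge0$, we have $\PP^x_h(K_h=k)\to2^{-k-1}$ as $h\to\infty$.
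\end{lemma}
\begin{proof}
Fix $s\in(0,1)$. Conditioning on $\mathcal F_h$, and noting that $K_h=0$ when $N_h=\emptyset$, we get
\[ \EE^x_h\big[1-(1-s)^{K_h}\big]=\frac{V_h(su_h)(x)}{u_h(x)}. \]
By Theorem \ref{thm:survival}, both $h\,su_h$ and $h\,u_{h/s}$ converge to $s\vp/\kappa$. In view of \eqref{eq:upper}, Lemma \ref{lem:error} applies to $f_h=|su_h-u_{h/s}|$. By \eqref{eq:lip} we may therefore replace $su_h$ by $u_{h/s}$ in the last display, with an error that tends to $0$. Using Theorem \ref{thm:survival} once more,
\[ \frac{V_h(u_{h/s})(x)}{u_h(x)}=\frac{u_{h+h/s}(x)}{u_h(x)}\longrightarrow\frac1{1+1/s}=\frac s{1+s}. \]
With $z=1-s$, this says that $\EE^x_h[z^{K_h}]\to1/(2-z)=\sum_{k\geq 0}2^{-k-1}z^k$ for all $z\in(0,1)$. The continuity theorem for generating functions finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:skeleton}]
Set $q_h(\theta,x)=\PP^x_h(S_h=\theta)$. Since $\pi$ is a probability measure on a countable set, it is enough by Scheff\'e's lemma to show that $q_h(\theta,x)\to\pi(\theta)$ for all $\theta$ and $x$. We use induction on $|\theta|$. Suppose that the root of $\theta$ has $k$ children, with subtrees $\theta_1,\dots,\theta_k$. If $k=0$, the claim is Lemma \ref{lem:geom}. Otherwise the induction hypothesis says that
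\[ \delta_h(y):=\max_{1\le i\le k}|q_h(\theta_i,y)-\pi(\theta_i)|\longrightarrow0\qquad\text{for every }y\in D. \]

Let $Y_1,\dots,Y_{K_h}$ be the positions at time $h$ of the marked particles, in lexicographic order. Given $\mathcal F_h$ and the set of marked particles, these particles start independent processes with laws $\PP^{Y_i}_h$. The skeletons of those processes are the subtrees of $S_h$ above the children of the root. Therefore
\[ q_h(\theta,x)=\EE^x_h\Big[\mathbf 1_{\{K_h=k\}}\prod_{i=1}^kq_h(\theta_i,Y_i)\Big]. \]
By \eqref{eq:prod}, and then by conditioning on $\mathcal F_h$ and using \eqref{eq:mean},
\[ \Big|q_h(\theta,x)-\PP^x_h(K_h=k)\prod_{i=1}^k\pi(\theta_i)\Big|\le\EE^x_h\Big[\sum_{i=1}^{K_h}\delta_h(Y_i)\Big]=\frac{P_h(u_h\delta_h)(x)}{u_h(x)}. \]
Since $0\le\delta_h\le1$, the bound \eqref{eq:upper} shows that Lemma \ref{lem:error} applies to $f_h=u_h\delta_h$. So the right hand side tends to $0$. Lemma \ref{lem:geom} and \eqref{eq:pi} now give $q_h(\theta,x)\to\pi(\theta)$.
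\end{proof}

\section{Convergence to the Brownian CRT}\label{sec:crt}

It remains to compare each of $\T$ and $\T_\ee$ with a plane tree. The first comparison is deterministic.

\begin{lemma}[cf.\ \cite{Wei07}]\label{lem:approx}
On the event $\{N_h\ne\emptyset\}$, we have $\dgh(\T,hS_h)\le3h$.
\end{lemma}

\begin{lemma}[cf.\ \cite{LG89,NP89}]\label{lem:brownian}
For every integer $n\ge1$ there is a plane tree $\Gamma_n$, which is a function of $\ee$ and has law $\pi(\,\cdot\mid\hgt\ge n-1)$, such that $\dgh(\T_\ee,n^{-1}\Gamma_n)\le2/n$.
\end{lemma}

We deduce the main theorem first, and then prove the two lemmas.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Phi$ be a bounded function on compact metric spaces that is $1$-Lipschitz for $\dgh$. Fix $n\ge1$ and put $h=t/n$. By \eqref{eq:events},
\[ \PP^x_t=\PP^x_h(\,\cdot\mid\hgt S_h\ge n-1). \]
Since $\pi(\hgt\ge n-1)>0$, Proposition \ref{prop:skeleton} shows that the law of $S_h$ under $\PP^x_t$ converges in total variation to the law of $\Gamma_n$ as $t\to\infty$. In particular,
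\[ \EE^x_t\big[\Phi(n^{-1}S_h)\big]\longrightarrow\EE\big[\Phi(n^{-1}\Gamma_n)\big]. \]
Lemma \ref{lem:approx} gives $\dgh(t^{-1}\T,n^{-1}S_h)\le3/n$. Combining this with Lemma \ref{lem:brownian},
\[ \limsup_{t\to\infty}\Big|\EE^x_t\big[\Phi(t^{-1}\T)\big]-\EE\big[\Phi(\T_\ee)\big]\Big|\le\frac5n. \]
Now let $n\to\infty$. Convergence for all bounded Lipschitz test functions is convergence in distribution.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:approx}]
For a vertex $y=(k,v)$ of $S_h$, let $\iota(y)$ be the point of $\T$ at height $kh$ on the segment of $v$.

We first check that every $p\in\T$ is within distance $2h$ of $\iota(S_h)$. If $p$ has height at most $h$, the root will do. Otherwise its height lies in $((k+1)h,(k+2)h]$ for some $k\ge0$. The ancestral line of $p$ then contains particles $v\in N_{kh}$ and $w\in N_{(k+1)h}$ with $v\preceq w$. So $(k,v)$ is a vertex of $S_h$, and its image lies on that line at distance at most $2h$ from $p$.

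Next let $y$ and $y'$ be vertices whose last common ancestor in $S_h$ is in generation $j$. Let $H$ be the height of the last common ancestor of $\iota(y)$ and $\iota(y')$ in $\T$. Clearly $H\ge jh$, with equality if one of the two vertices is an ancestor of the other. In the remaining case, $y$ and $y'$ descend from two distinct particles alive at time $(j+1)h$, so $H\le(j+1)h$. In both cases,
\[ h\,\dgr(y,y')-d_\T(\iota(y),\iota(y'))=2(H-jh)\in[0,2h]. \]
It follows that $\{(p,y):d_\T(p,\iota(y))\le2h\}$ is a correspondence between $\T$ and $hS_h$, with distortion at most $2h+2h+2h=6h$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:brownian}]
Let $e:[0,\zeta]\to[0,\infty)$ be a Brownian excursion conditioned to reach height $1/n$. Conditioning it further on $\{\max e\ge1\}$ gives the law of $\ee$. Let $\sigma_0$ be the first time at which $e$ equals $1/n$. After $\sigma_0$, the path $e$ is a Brownian motion stopped on hitting $0$; this is the Markov property of It\^o's measure \cite[Chapter XII]{RY99}. Define
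\[ \sigma_{j+1}=\inf\{r>\sigma_j:|e(r)-e(\sigma_j)|=1/n\},\qquad W_j=n\,e(\sigma_j), \]
up to the first index $J$ with $W_J=0$, so that $\sigma_J=\zeta$. By the strong Markov property, $W$ is a simple random walk started at $1$ and stopped at $0$. The plane tree $\Gamma$ that it encodes, as in Section \ref{sec:trees}, has law $\pi$. Moreover
\[ \{\max e\ge1\}=\{\max W\ge n\}=\{\hgt\Gamma\ge n-1\}. \]
Applied to $\ee$, the construction therefore gives a tree $\Gamma_n$ with the required law.

To bound the distance, let $j(r)=0$ on $[0,\sigma_0)$, let $j(r)=j$ on $[\sigma_j,\sigma_{j+1})$ for $0\le j<J$, and let $j(\zeta)=J-1$. Then
\[ |e(r)-n^{-1}W_{j(r)}|\le1/n\qquad\text{for all }r\in[0,\zeta], \]
and $j(\cdot)$ maps each interval $[r,r']$ onto $\{j(r),\dots,j(r')\}$. Let $y_0,\dots,y_{J-1}$ be the contour sequence of $\Gamma$. Comparing \eqref{eq:de} with \eqref{eq:contour} term by term,
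\[ \big|d_e(r,r')-n^{-1}\dgr(y_{j(r)},y_{j(r')})\big|\le4/n. \]
Pairing the class of $r$ in $\T_e$ with $y_{j(r)}$, for each $r\in[0,\zeta]$, thus defines a correspondence between $\T_e$ and $n^{-1}\Gamma$ with distortion at most $4/n$.
\end{proof}

\begin{thebibliography}{DLG02}

\bibitem[Ald93]{Ald93}
D.~Aldous.
\newblock The continuum random tree. III.
\newblock {\em Ann. Probab.}, 21(1):248--289, 1993.

\bibitem[AH83]{AH83}
S.~Asmussen and H.~Hering.
\newblock {\em Branching processes}.
\newblock Birkh\"auser, Boston, 1983.

\bibitem[BBI01]{BBI01}
D.~Burago, Y.~Burago, and S.~Ivanov.
\newblock {\em A course in metric geometry}.
\newblock American Mathematical Society, Providence, RI, 2001.

\bibitem[Dav89]{Dav89}
E.~B. Davies.
\newblock {\em Heat kernels and spectral theory}.
\newblock Cambridge University Press, Cambridge, 1989.

\bibitem[DLG02]{DLG02}
T.~Duquesne and J.-F. Le~Gall.
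\newblock Random trees, L\'evy processes and spatial branching processes.
\newblock {\em Ast\'erisque}, 281, 2002.

\bibitem[DW19]{DW19}
T.~Duquesne and M.~Winkel.
\newblock Hereditary tree growth and L\'evy forests.
\newblock {\em Stochastic Process. Appl.}, 129:3690--3747, 2019. arXiv:1211.2179.

\bibitem[FSS77]{FSS77}
K.~Fleischmann and R.~Siegmund-Schultze.
\newblock The structure of reduced critical Galton--Watson processes.
\newblock {\em Math. Nachr.}, 79:233--241, 1977.

\bibitem[FR24]{FR24}
F.~Foutel-Rodier.
\newblock A moment approach for the convergence of spatial branching processes to the Continuum Random Tree.
\newblock arXiv:2412.16035, 2024.

\bibitem[GT83]{GT83}
D.~Gilbarg and N.~S. Trudinger.
\newblock {\em Elliptic partial differential equations of second order}.
\newblock Springer, Berlin, second edition, 1983.

\bibitem[Har52]{Har52}
T.~E. Harris.
\newblock First passage and recurrence distributions.
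\newblock {\em Trans. Amer. Math. Soc.}, 73:471--486, 1952.

\bibitem[HP26]{HP26}
E.~Horton and E.~Powell.
\newblock Convergence to the Brownian CRT for critical branching Markov processes.
\newblock arXiv:2601.05906, 2026.

\bibitem[LG89]{LG89}
J.-F. Le~Gall.
\newblock Marches al\'eatoires, mouvement brownien et processus de branchement.
\newblock In {\em S\'eminaire de Probabilit\'es XXIII}, Lecture Notes in Math. 1372, pages 258--274. Springer, 1989.

\bibitem[LG05]{LG05}
J.-F. Le~Gall.
\newblock Random trees and applications.
\newblock {\em Probab. Surv.}, 2:245--311, 2005.

\bibitem[Mie08]{Mie08}
G.~Miermont.
\newblock Invariance principles for spatial multitype Galton--Watson trees.
\newblock {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 44(6):1128--1161, 2008.

\bibitem[NP89]{NP89}
J.~Neveu and J.~W. Pitman.
\newblock The branching process in a Brownian excursion.
\newblock In {\em S\'eminaire de Probabilit\'es XXIII}, Lecture Notes in Math. 1372, pages 248--257. Springer, 1989.

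\bibitem[Pow19]{Pow19}
E.~Powell.
\newblock An invariance principle for branching diffusions in bounded domains.
\newblock {\em Probab. Theory Related Fields}, 173:999--1062, 2019. arXiv:1512.00031.

\bibitem[RY99]{RY99}
D.~Revuz and M.~Yor.
\newblock {\em Continuous martingales and Brownian motion}.
\newblock Springer, Berlin, third edition, 1999.

\bibitem[Sla68]{Sla68}
R.~S. Slack.
\newblock A branching process with mean one and possibly infinite variance.
\newblock {\em Z. Wahrscheinlichkeitstheorie und Verw. Gebiete}, 9:139--145, 1968.

\bibitem[Wei07]{Wei07}
M.~Weill.
\newblock Regenerative real trees.
\newblock {\em Ann. Probab.}, 35(6):2091--2121, 2007. arXiv:math/0511172.

\end{thebibliography}

\end{document}
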